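\documentclass[a4paper,aps,prd,nofootinbib,amsmath,amssymb,12pt]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mpl}{M_{\mathrm{Pl}}}
\newcommand{\Mg}{M_\gamma}
\newcommand{\eV}{\mathrm{eV}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\pout}{\phi_{\mathrm{out}}}

\begin{document}

\title{Constraining the chameleon-photon coupling with the Coulomb fields of nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive new bounds on the coupling of chameleon fields to photons. Elder and Sakstein showed that this coupling gives the proton a scalar charge that survives screening, and constrained it with hydrogen spectroscopy. We compute this charge for any nucleus and follow its consequences in bulk matter. These depend on the ratio $x=\Mg/M=\beta_m/\beta_\gamma$ of the photon and matter coupling scales. For $x<1.5\times10^{-3}$ the chameleon potential cannot screen the Earth, and MICROSCOPE then requires $\beta_\gamma<670\,\beta_m+4\times10^{-5}$. At the benchmark $\beta_m=10^2$ this is five orders of magnitude below the solar luminosity bound. Optical clock spectroscopy gives an independent exclusion for $x<4\times10^{-4}$. For $5\times10^{-3}\le x<6.9$ each material holds the field at a value set by its nuclei, and gold repels silicon. A Casimir measurement then gives $\Mg>1.2\times10^{7}(1-x/6.9)~\GeV$. Atom interferometry, with an idealized model of the chamber, gives $\Mg>2\times10^8~\GeV$ for $x\le2$ and $\Lambda\le10~\mu\eV$. For equal couplings these two bounds exceed the hydrogen bound by factors of about 200 and 4000.
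\end{abstract}

\maketitle

\section{Introduction}

Many theories of dark energy and modified gravity contain a light scalar field $\phi$. Unless a symmetry forbids it, such a field interacts with both matter and light. The leading operators are
\begin{equation}
 {\cal L}_\mathrm{int}=-\frac{\phi}{M}\rho-\frac{\phi}{4\Mg}F^2,
 \label{couplings}
\end{equation}
and their strengths are often quoted as $\beta_m=\Mpl/M$ and $\beta_\gamma=\Mpl/\Mg$. The first operator produces a fifth force. In chameleon models~\cite{Khoury} a self-interaction hides this force by pinning the field near zero inside dense bodies. Tests of this screening mechanism are reviewed in~\cite{Review}.

The photon coupling has mostly been tested by trying to produce chameleon particles. Afterglow experiments~\cite{CHASE} and the CAST helioscope~\cite{CAST} reach $\beta_\gamma\sim10^{11}$. Solar energy loss gives $\beta_\gamma\lesssim10^{10}$~\cite{OShea}, and XENONnT is now being used to search for solar chameleons~\cite{Vagnozzi,Yuan25,Yuan26}. These tests need the particle to be light where it is produced, so they depend on the self-interaction.

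Atomic spectroscopy is much less sensitive to the self-interaction~\cite{BraxBurrage,WongDavis}. The work closest to ours is that of Elder and Sakstein~\cite{ES}. They found that the electric field of the proton contributes to its scalar charge even when the proton is screened, and used the hydrogen $1s$-$2s$ line to exclude $M\Mg\lesssim10^{9}~\GeV^2$. They assumed $\Mg/M\gg10^{-4}$, and left smaller ratios and the variation of $\alpha$ as open problems.

In this paper we use the fact that every nucleus in a laboratory, and in the Earth, carries such a charge. Its sign is opposite to that of the charge due to the mass, and the chameleon mechanism can remove only the latter. When $\Mg/M$ is small, macroscopic bodies therefore cannot be screened. When it is larger they are screened, but the field inside them is held at a nonzero value that depends on their composition. Both effects lead to bounds far stronger than the one from hydrogen. We cover $\Mg/M<6.9$, apart from the window $1.5\times10^{-3}<\Mg/M<5\times10^{-3}$. We obtain no new experimental bound in that window or at larger ratios.

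Two of our ingredients are well known. A scalar coupled to $F^2$ violates the equivalence principle through nuclear Coulomb energies~\cite{DZ,DD}, which strongly constrains unscreened fields~\cite{Berge}; see~\cite{OP} for models with an environment-dependent $\alpha$. Also, a strongly coupled chameleon resolves the individual nuclei in matter~\cite{MotaShaw,BPR}. What is new, to our knowledge, is the demonstration that the chameleon cannot evade the unscreened bounds at small $\Mg/M$, the composition-dependent field value with its associated force, and the resulting constraints.

The plan is as follows. Section~\ref{sec:model} sets out the model. We solve for the field around one atom in Section~\ref{sec:atom} and in bulk matter in Section~\ref{sec:bulk}. Section~\ref{sec:constraints} converts four published measurements into bounds, Section~\ref{sec:comparison} compares them with earlier work, and Section~\ref{sec:conclusions} concludes. The Appendices examine our approximations.

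\section{Scalar Field Sourced by Mass and Charge}
\label{sec:model}

We use the theory studied in~\cite{ES}:\footnote{We set $\hbar=c=1$, $\alpha=e^2/4\pi$ and $\Mpl=(8\pi G)^{-1/2}$. Then $1~\eV^2=0.812~\mathrm{pN}$ and $1~\mathrm{m/s^2}=2.20\times10^{-24}~\eV$.} a canonical scalar with the interactions~\eqref{couplings} and the potential $V=\Lambda^5/\phi$. As in~\cite{ES,CAST,OShea}, both $M$ and $\Mg$ are positive. This sign is essential to our results. We define
\begin{equation}
 x\equiv\frac{\Mg}{M}=\frac{\beta_m}{\beta_\gamma}.
\end{equation}
For $\phi\ll\Mg$ the electric field $E$ takes its usual form, and a static scalar field obeys
\begin{equation}
 \nabla^2\phi=V'(\phi)+S,\qquad S=\frac{\rho}{M}-\frac{E^2}{2\Mg}.
 \label{eom}
\end{equation}
We will repeatedly use two properties of the potential: it keeps $\phi>0$, and $V'<0$.

We model a nucleus as a uniform sphere of mass $m_N$, charge $Ze$ and radius $R$. Its Coulomb energy is
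\begin{equation}
 \int\frac{E^2}{2}\,\dd^3r=\frac{3Z^2\alpha}{5R}\equiv f m_N .
\end{equation}
Each electron carries the unscreened scalar charge $m_e/M$, and the scalar is a classical field that follows the position of each nucleus. These are the assumptions made for hydrogen in~\cite{ES}.

Three further quantities characterize each element:
\begin{equation}
 \phi_\gamma=\frac{Z^2\alpha}{16\pi\Mg R^2},\qquad
 \phi_m=\frac{m_N}{4\pi MR}=\frac{12x}{5f}\,\phi_\gamma,\qquad
 x_e=\frac{Z\alpha}{4m_eR}.
 \label{scales}
\end{equation}
Table~\ref{tab:nuclei} lists their values, with field values in units of
\begin{equation}
 u\equiv\frac{\alpha}{16\pi\Mg\,(1~\mathrm{fm})^2}=\frac{5.65\times10^{12}~\eV^2}{\Mg}.
 \label{unit}
\end{equation}
The fraction $f$ reaches $4.4\times10^{-3}$ for uranium, so $x\ge5\times10^{-3}$ ensures $x>f$ for all ordinary materials.

\begin{table}[t]
\centering
\begin{tabular}{|c||cccccccccc|}
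\hline
 & H & He & O & Mg & Si & Ti & Fe & Rb & Pt & Au\\
\hline
$R$ [fm] & 1.086 & 2.163 & 3.485 & 3.947 & 4.031 & 4.637 & 4.825 & 5.421 & 7.006 & 7.019\\
$10^3f$ & 0.85 & 0.43 & 1.065 & 1.411 & 1.612 & 2.02 & 2.324 & 2.70 & 4.13 & 4.19\\
$\phi_\gamma/u$ & 0.85 & 0.85 & 5.27 & 9.25 & 12.06 & 22.5 & 29.03 & 46.59 & 123.9 & 126.7\\
$x_e$ & 0.65 & 0.65 & 1.62 & 2.14 & 2.447 & 3.34 & 3.796 & 4.809 & 7.84 & 7.93\\
\hline
\end{tabular}
\caption{Nuclear parameters. The radius $R$ is $\sqrt{5/3}$ times the rms charge radius~\cite{Angeli}, taken to be $0.841$~fm for the proton. We use $^{87}$Rb, and otherwise the most abundant isotope.}
\label{tab:nuclei}
\end{table}

\section{Scalar charge of an atom}
\label{sec:atom}

In this section we take $x>f$. The field values of interest are large enough that $V'$ is negligible except where it prevents $\phi$ from turning negative. We therefore solve $\nabla^2\phi=S$ where $\phi>0$, and join the solution with zero slope to any region where $\phi=0$. Appendix~\ref{app:approx} estimates the corrections at finite $\Lambda$.

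In terms of $y=r/R$, the source due to a nucleus is
\begin{equation}
 R^2S=\begin{cases}3\phi_m-2\phi_\gamma y^2 & y\le1,\\ -2\phi_\gamma/y^4 & y>1.\end{cases}
\end{equation}
It is positive inside the nucleus and negative outside. The exterior solution is
\begin{equation}
 \phi=\pout-\frac{q_N}{4\pi r}-\phi_\gamma\frac{R^2}{r^2},
 \label{exterior}
\end{equation}
which defines the ambient field $\pout\ge0$ and the scalar charge $q_N$. Setting $r=R$ gives
\begin{equation}
 q_N=4\pi R\left[\pout-\phi_\gamma-\phi(R)\right].
 \label{identity}
\end{equation}
With $Z=1$ and $\phi(R)=0$ this is the screened monopole of~\cite{ES}.

In general the field vanishes in a core $y\le s$. Outside the core, $y^2\,\dd\phi/\dd y=\int_s^yR^2S\,t^2\dd t$. It follows that $q_N/4\pi R=\int_s^\infty R^2S\,t^2\dd t$ and, after an integration by parts, that $\pout=\int_s^\infty R^2S\,t\,\dd t$. Explicitly,
\begin{align}
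 \frac{q_N}{4\pi R}&=\phi_m(1-s^3)-\phi_\gamma\left[2+\tfrac25(1-s^5)\right],\label{qs}\\
 \pout&=\tfrac32\phi_m(1-s^2)-\phi_\gamma\left[1+\tfrac12(1-s^4)\right].\label{phis}
\end{align}
The core shrinks as $\pout$ grows. It disappears at $\pout=\frac32(\phi_m-\phi_\gamma)$, beyond which the nucleus is unscreened and $q_N=m_N(x-f)/\Mg$. Differentiating Eqs.~\eqref{qs} and~\eqref{phis} with respect to $s$ gives
\begin{equation}
 \frac{\dd q_N}{\dd\pout}=4\pi Rs .
 \label{slope}
\end{equation}

The electrons add $Zm_e/M=4\pi R\phi_\gamma\,x/x_e$. Since $\phi(R)\ge0$, the total charge $q$ of the atom satisfies
\begin{equation}
 q(\pout)\le4\pi R\,(\pout-\phi_-),\qquad \phi_-\equiv\phi_\gamma\left(1-\frac{x}{x_e}\right).
 \label{qbound}
\end{equation}
For $x<x_e$, an atom is thus negatively charged in a small ambient field and positively charged in a large one. It is neutral at one value $\pout=\phi_*$, and $\phi_*\ge\phi_-$. If $q$ is positive for every $\pout\ge0$, we set $\phi_*=0$.

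We also need an upper bound on $\phi_*$. At the neutral point $q_N\le0$, so Eq.~\eqref{qs} gives $\phi_m(1-s^3)\le\frac{12}{5}\phi_\gamma$, or
\begin{equation}
 s\ge s_0\equiv(1-f/x)^{1/3}.
 \label{s0}
\end{equation}
Equation~\eqref{exterior} likewise gives $\dd\phi/\dd y\le2\phi_\gamma$ at $y=1$. The profile is convex for $s<y<1$, because
\begin{equation}
 \frac{\dd^2\phi}{\dd y^2}=\phi_m\left(1+\frac{2s^3}{y^3}\right)-\frac25\phi_\gamma\left(3y^2+\frac{2s^5}{y^3}\right)
\end{equation}
is positive when $\phi_m>\frac{12}{5}\phi_\gamma$. Hence $\phi(R)\le2(1-s_0)\phi_\gamma$. By Eq.~\eqref{identity}, $\phi_*=\phi_-+\phi(R)$, and so
\begin{equation}
 \phi_-\le\phi_*\le\phi_+\equiv\max\left\{0,\ \phi_-+2(1-s_0)\phi_\gamma\right\}.
 \label{bracket}
\end{equation}
For $f\ll x\ll x_e$ we have $\phi_*\simeq\phi_\gamma\propto Z^2/(\Mg R^2)$. This value is independent of $M$ and $\Lambda$, and it is ten times larger for gold than for silicon.

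\section{Scalar field in bulk matter}
\label{sec:bulk}

\subsection{Bodies that cannot be screened}

Consider a spherical body of mass ${\cal M}$, and let $\bar f$ be the mass-weighted mean of $f$. We integrate Eq.~\eqref{eom} over a ball of radius $r$ that contains the body. Since $V'<0$,
\begin{equation}
 4\pi r^2\frac{\dd\phi}{\dd r}=\int V'\,\dd^3r+\frac{\cal M}{M}-\frac{\bar f{\cal M}}{\Mg}\le-\frac{(\bar f-x){\cal M}}{\Mg}.
 \label{gauss}
\end{equation}
Ordinary screening occurs because the integral of $V'$ cancels most of ${\cal M}/M$. For $x<\bar f$ the net source has the same sign as $V'$, and no cancellation is possible. The exterior gradient is then at least as large as that of a free massless scalar. In terms of the Newtonian acceleration $g_N=G{\cal M}/r^2$,
\begin{equation}
 \frac{|\nabla\phi|}{\Mg}\ge2(\bar f-x)\,\beta_\gamma^2\,g_N .
 \label{gradient}
\end{equation}
This holds for any decreasing potential and makes no use of the solution in Section~\ref{sec:atom}.

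\subsection{Screened bodies and the force between them}

Now let $x>f$. Nuclei are much smaller than their spacing, so each atom responds to the average field of the others. In a material with $n$ atoms per unit volume, this average field obeys
\begin{equation}
 \nabla^2\phi=n\,q(\phi).
 \label{coarse}
\end{equation}
The field relaxes to $\phi_*$, and by Eq.~\eqref{slope} it has a squared mass $4\pi nRs$ there. A mass of this form is familiar from~\cite{MotaShaw}. The photon coupling changes the value to which the field relaxes. Each material behaves like a conductor held at its own potential $\phi_*$.

Take half-spaces of gold and silicon separated by a gap $d$, with $5\times10^{-3}\le x<6.9$. Equation~\eqref{bracket} gives $\phi_*^\mathrm{Au}\ge126.7\,(1-x/7.93)\,u$ and $\phi_*^\mathrm{Si}\le15.0\,u$. Therefore
\begin{equation}
 \phi_*^\mathrm{Au}-\phi_*^\mathrm{Si}\ge\Delta\equiv110\,(1-x/6.9)\,u .
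 \label{contrast}
\end{equation}
The field decreases monotonically from the gold to the silicon, with a constant slope of magnitude $g$ in the gap. If $\phi_s$ is its value on either surface, the first integral of Eq.~\eqref{coarse} is
\begin{equation}
 \tfrac12g^2=n\int_{\phi_*}^{\phi_s}q(\phi)\,\dd\phi .
 \label{firstint}
\end{equation}
Define $\ell=(2\pi nR)^{-1/2}$. If $s\ge1/2$ for the field values between $\phi_*$ and $\phi_s$ that lie within $g\ell$ of $\phi_*$, then Eq.~\eqref{slope} gives $n|q|\ge|\phi-\phi_*|/\ell^2$ for those values. Equation~\eqref{firstint} then implies
\begin{equation}
 |\phi_s-\phi_*|\le g\ell .
 \label{drop}
\end{equation}
With $n=5.90\times10^{22}$ and $4.99\times10^{22}~\mathrm{cm}^{-3}$ we have $\ell_\mathrm{Au}=19.6$~nm and $\ell_\mathrm{Si}=28.1$~nm.

Suppose that $g<\Delta/(d+\ell_\mathrm{Au}+\ell_\mathrm{Si})$. In the gold $\phi\le\phi_*$, so $s\ge s_0>0.54$. In the silicon, Eq.~\eqref{phis} shows that $s\ge1/2$ for all $\phi\le83\,u$, while $\phi_*^\mathrm{Si}+g\ell_\mathrm{Si}<80\,u$. Equation~\eqref{drop} therefore holds on both sides. The total drop in the field is then at most $g(d+\ell_\mathrm{Au}+\ell_\mathrm{Si})<\Delta$, contradicting Eq.~\eqref{contrast}. We conclude that
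\begin{equation}
 g\ge\frac{\Delta}{d+48~\mathrm{nm}} .
\end{equation}

The normal stress in the gap is $T_{zz}=g^2/2$, which pushes the surfaces apart. For a sphere of radius $R_s\gg d$ above a plate, the proximity force approximation gives a repulsion
\begin{equation}
 F_\phi=2\pi R_s\int_d^\infty\frac{g(z)^2}{2}\,\dd z\ \ge\ \frac{\pi R_s\,\Delta^2}{d+48~\mathrm{nm}} .
 \label{force}
\end{equation}
This force is absent when the two surfaces are made of the same material, as they are in most precision experiments.

\section{Experimental Constraints}
\label{sec:constraints}

We use $2\sigma$ or 95\% intervals throughout, and take $\Lambda\le2.4$~meV unless stated otherwise. The results are collected in Table~\ref{tab:bounds}.

\subsection{Free fall}

By mass the Earth is 32.0\% iron, 29.7\% oxygen, 16.1\% silicon and 15.4\% magnesium~\cite{McDonough}. These four elements alone contribute $1.54\times10^{-3}$ to $\bar f$, and we adopt the lower value $f_\oplus=1.5\times10^{-3}$.

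For $x<f_\oplus$ a satellite cannot screen the Earth's field. Integrating Eq.~\eqref{gauss} from the orbital radius $r$ to $2r$ and using $\phi>0$ gives $\phi(r)\ge(f_\oplus-x){\cal M}_\oplus/(8\pi\Mg r)$. This is at least $80\,(1-x/f_\oplus)^{1/2}~\GeV$ for the couplings excluded below, so the Compton wavelength is astronomically large. An object of mass $m$ and size $a$ lowers the field by no more than about $m/(4\pi Ma)$. That is a fraction of order $10^{-15}$ of $\phi$ for the satellite, and far less for a nucleus.

A test body therefore has the scalar acceleration $(f-x)\nabla\phi/\Mg$. By Eq.~\eqref{gradient}, two bodies whose Coulomb fractions differ by $\Delta f$ have an E\"otv\"os parameter
\begin{equation}
 |\eta|\ge2\,\Delta f\,(f_\oplus-x)\,\beta_\gamma^2 .
\end{equation}
MICROSCOPE compared platinum and titanium alloys, for which $\Delta f>1.9\times10^{-3}$. It found $\eta=[-1.5\pm2.3\,(\mathrm{stat})\pm1.5\,(\mathrm{syst})]\times10^{-15}$~\cite{Microscope}, so that $|\eta|<7\times10^{-15}$. Hence
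\begin{equation}
 \Mg>2.8\times10^{4}\,\Mpl\left(1-x/f_\oplus\right)^{1/2}\qquad(x<f_\oplus).
 \label{bound-wep}
\end{equation}
The same condition can be written as $\beta_\gamma(f_\oplus\beta_\gamma-\beta_m)<1.9\times10^{-12}$, which holds trivially for $x\ge f_\oplus$. For every value of the matter coupling it implies
\begin{equation}
 \beta_\gamma<670\,\beta_m+4\times10^{-5}.
 \label{bound-beta}
\end{equation}

For $\Mg\lesssim10^{-6}\Mpl$, Eq.~\eqref{gauss} is itself incompatible with $\phi\ll\Mg$. The exclusion then means that the theory has no solution for the Earth in the regime assumed here and in~\cite{ES}. Appendix~\ref{app:large} removes the assumption $\phi\ll\Mg$ for $x\le5\times10^{-4}$ and recovers the same bound.

\subsection{Optical clocks}

The fine-structure constant depends on the field as $\alpha/(1+\phi/\Mg)$~\cite{WongDavis}. The Sun is mostly hydrogen and helium, so it has $\bar f>f_\odot\equiv4\times10^{-4}$. For $x<f_\odot$ the Earth is unscreened, and the solar field reaches the laboratory. Equation~\eqref{gradient} then predicts an annual modulation of $\alpha$ with the solar potential $\Phi$,
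\begin{equation}
 \left|\frac{\dd\ln\alpha}{\dd\Phi}\right|\ge2(f_\odot-x)\,\beta_\gamma^2 .
\end{equation}
Spectroscopy of two transitions in $^{171}$Yb$^+$ gives $\dd\ln\alpha/\dd\Phi=(-2.4\pm3.0)\times10^{-9}$~\cite{Filzinger}. Bounding the magnitude by $8.4\times10^{-9}$, we find
\begin{equation}
 \Mg>300\,\Mpl\left(1-x/f_\odot\right)^{1/2}\qquad(x<f_\odot).
 \label{bound-clock}
\end{equation}
This is weaker than Eq.~\eqref{bound-wep}, but it uses a different source and a different observable.

\subsection{Casimir force}

Chen {\it et al.}~\cite{Chen} measured the force between a silicon plate and a sphere of radius $R_s=101.3~\mu$m coated with 105~nm of gold. The plate was stripped of its oxide and kept in high vacuum, so the composition of both surfaces is known. At $d=120$~nm the predicted and measured forces differ by $0.15$~pN, and the 95\% interval for this difference has a half-width of $3.9$~pN (Table~2 of~\cite{Klim}). We adopt their error budget, including their assessment that patch potentials are negligible.

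This gives $F_\phi<4.05~\mathrm{pN}=4.99~\eV^2$. Equation~\eqref{force} reads $F_\phi\ge1894\,\Delta^2$, so $\Delta<0.0514~\eV$. Using Eqs.~\eqref{unit} and~\eqref{contrast},
\begin{equation}
 \Mg>1.2\times10^7\,(1-x/6.9)~\GeV\qquad(5\times10^{-3}\le x<6.9).
 \label{bound-casimir}
\end{equation}

\subsection{Atom interferometry}

Sabulsky {\it et al.}~\cite{Sabulsky} measured the acceleration of $^{87}$Rb atoms toward a painted aluminium ball inside a stainless steel chamber. The ball had radius $b=19$~mm, and the atoms were $r=26.8$~mm from its center. The anomalous acceleration was $-77\pm201~\mathrm{nm/s^2}$, so any repulsion is below $479~\mathrm{nm/s^2}=1.05\times10^{-30}~\eV$.

We idealize the chamber as an iron sphere of radius $L$ concentric with the ball, and we assume that the paint contains no appreciable amount of elements heavier than silicon. For $\Lambda\le10~\mu\eV$ the potential and the residual gas are negligible (Appendix~\ref{app:approx}). If $\phi_w$ and $\phi_b$ are the values of $\phi_*$ for the wall and the ball, the field between them is
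\begin{equation}
 \phi(r)=\phi_w-(\phi_w-\phi_b)\,\frac{b/r-b/L}{1-b/L}.
\end{equation}
For $5\times10^{-3}\le x\le2$, Eq.~\eqref{bracket} gives
\begin{equation}
 \phi_-^\mathrm{Rb}-\phi_w\ge\phi_-^\mathrm{Rb}-\phi_+^\mathrm{Fe}\ge6.6\,u,\qquad
 \phi_w-\phi_b\ge\phi_-^\mathrm{Fe}-\phi_+^\mathrm{Si}\ge11.5\,u .
 \label{ai-contrasts}
\end{equation}
Both middle expressions are concave in $x$, so it suffices to check the endpoints. Their values at $x=5\times10^{-3}$ are $6.6\,u$ and $14.0\,u$, and at $x=2$ they are $13.4\,u$ and $11.5\,u$.

For any $L$ we then have $\phi\le\phi_w$ and $\dd\phi/\dd r\ge(\phi_w-\phi_b)\,b/r^2$. By Eq.~\eqref{qbound} the atoms are negatively charged, and they accelerate away from the ball at a rate
\begin{equation}
 a_\phi=-\frac{q}{m_\mathrm{Rb}}\frac{\dd\phi}{\dd r}
 \ge\frac{4\pi R_\mathrm{Rb}\,b}{m_\mathrm{Rb}\,r^2}\,(\phi_-^\mathrm{Rb}-\phi_w)(\phi_w-\phi_b)
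 \ge1.68\times10^{-21}\,\frac{u^2}{\eV}.
 \label{ai-accel}
\end{equation}
The measurement requires $u<2.5\times10^{-5}~\eV$, or
\begin{equation}
 \Mg>2\times10^8~\GeV\qquad(5\times10^{-3}\le x\le2,\ \ \Lambda\le10~\mu\eV).
 \label{bound-ai}
\end{equation}

A real chamber has windows and an oxide layer, which lower the effective $\phi_w$. This reduces the gradient but increases the magnitude of the atomic charge. Since $\phi_-^\mathrm{Rb}-\phi_b\ge24.9\,u$ over the whole range, the last inequality in Eq.~\eqref{ai-accel} survives for any $\phi_w$ down to $\phi_b+4u$. Even so, Eq.~\eqref{bound-ai} depends more on the model of the apparatus than our other bounds do.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Measurement & Range of $x=\Mg/M$ & Lower bound on $\Mg$ [GeV] & Hydrogen~\cite{ES} [GeV]\\
\hline
MICROSCOPE & $x<1.5\times10^{-3}$ & $6.8\times10^{22}\,(1-x/f_\oplus)^{1/2}$ & $\lesssim2\times10^3$\\
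Yb$^+$ clock & $x<4\times10^{-4}$ & $7\times10^{20}\,(1-x/f_\odot)^{1/2}$ & $\lesssim10^3$\\
Au--Si force & $5\times10^{-3}\le x<6.9$ & $1.2\times10^{7}\,(1-x/6.9)$ & $5\times10^4\sqrt x$\\
Rb interferometer & $5\times10^{-3}\le x\le2$ & $2\times10^{8}$ & $5\times10^4\sqrt x$\\
\hline
\end{tabular}
\caption{Bounds at a fixed ratio of couplings. The first three hold at both benchmarks of~\cite{ES}, $\Lambda=2.4$~meV and $\Lambda=1~\mu\eV$. The last assumes $\Lambda\le10~\mu\eV$ and an idealized chamber. The hydrogen bound was derived for $x\gg10^{-4}$.}
\label{tab:bounds}
\end{table}

\section{Comparison to earlier bounds}
\label{sec:comparison}

Existing limits apply in different parts of the $(M,\Mg,\Lambda)$ parameter space, so we take them in turn.

\subsection{Hydrogen spectroscopy}

The two photon-induced shifts of the $1s$-$2s$ interval that are new in~\cite{ES} have magnitudes of at most
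\begin{equation}
 \frac{9m_e\alpha}{80\pi M\Mg a_0R}\qquad\text{and}\qquad\frac{3\alpha^2}{10\pi\Mg^2a_0^2R},
\end{equation}
where $a_0$ is the Bohr radius. With $R=0.84$~fm and the relative accuracy $4.2\times10^{-15}$ used there, they give $\Mg\gtrsim5\times10^4\sqrt x~\GeV$ and $\Mg\gtrsim600~\GeV$.\footnote{The first shift comes from a $1/r$ potential and mimics a change in the Rydberg constant, so comparing it with the uncertainty of a single line is optimistic. We take the bound at face value.} At $x=1$, Eqs.~\eqref{bound-casimir} and~\eqref{bound-ai} are stronger by factors of about 200 and 4000, and the gain grows as $x$ decreases. At $x=10^{-3}$, Eq.~\eqref{bound-wep} is stronger by nineteen orders of magnitude.

\subsection{Solar chameleons}

CAST finds $\beta_\gamma<5.7\times10^{10}$ for $\beta_m<10^6$~\cite{CAST}, and the solar luminosity gives $\beta_\gamma\lesssim10^{10}$~\cite{OShea}. Both assume $\Lambda=2.4$~meV. XENONnT constrains a combination of $\beta_\gamma$ and a disformal coupling to electrons~\cite{Yuan25}. In~\cite{OShea} the $F^2$ term in the effective potential is evaluated for the macroscopic magnetic field and found to be negligible. The Coulomb fields of the nuclei make a far larger contribution, of the opposite sign.

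At the benchmark $\beta_m=10^2$ of~\cite{OShea}, Eq.~\eqref{bound-beta} gives $\beta_\gamma<7\times10^4$. It excludes the whole region $\beta_m\le10^6$, $\beta_\gamma\ge10^9$. One could try to avoid this by redefining $\beta_m$ as the net coupling, with the Coulomb energy included, but this can be done for only one composition. Making the net coupling of solar material small fixes $x\simeq7\times10^{-4}$, where Eq.~\eqref{bound-wep} still applies.

\subsection{Afterglow, electron $g-2$ and colliders}

GammeV-CHASE reaches $\Mg$ of a few times $10^7~\GeV$~\cite{CHASE}, provided that the chameleon is light enough to be produced in its chamber. Equation~\eqref{bound-casimir} is slightly weaker but does not need this condition, and our other bounds are stronger. For $x<6.9$, the electron magnetic moment~\cite{g2} and colliders~\cite{Collider} probe $\Mg$ only up to about the TeV scale.

\subsection{Polarization}

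Starlight polarization suggests $\Mg>1.1\times10^9~\GeV$ if the chameleon mass in the Galaxy is below $1.3\times10^{-11}~\eV$~\cite{Polarization}. This exceeds our two laboratory bounds where it applies, although it depends on a model of the Galactic magnetic field. At $\Lambda=1~\mu\eV$ and a density of $10^{-24}~\mathrm{g/cm^3}$, the mass condition requires $M\gtrsim2\times10^{10}~\GeV$. Almost all of the region excluded by Eqs.~\eqref{bound-casimir} and~\eqref{bound-ai} lies at smaller $M$.

\subsection{Fifth forces}

Conventional fifth-force searches~\cite{Sabulsky,Yin,Panda} exclude strongly coupled models at $\Lambda=2.4$~meV. Their signal from screened objects falls as $\Lambda^{10/3}$, which leaves small $\Lambda$ open. The forces found here remain finite as $\Lambda\to0$.

\section{Discussion and Conclusions}
\label{sec:conclusions}

The photon-induced scalar charge identified in~\cite{ES} has much larger effects in bulk matter than in a single atom. If $\beta_\gamma$ exceeds about $670\,\beta_m$, it prevents the Earth from being screened, and only couplings far weaker than gravity survive. This settles the region $\Mg/M\lesssim10^{-4}$ left open in~\cite{ES}, and it excludes the couplings usually targeted by solar searches. If $\beta_\gamma$ and $\beta_m$ are closer, the charge gives each material its own field value. At $\Mg=M$ the resulting forces raise the bound from $5\times10^4~\GeV$ to $10^7~\GeV$, or to $2\times10^8~\GeV$ with our model of the interferometer.

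Two ranges remain open. For $x>6.9$ the electrons offset most or all of the Coulomb charge even in gold, and we do not improve on~\cite{ES}. For $1.5\times10^{-3}<x<5\times10^{-3}$, light materials can be screened while heavy ones mostly cannot, and a bound requires a model of an entire apparatus and its surroundings. Our bounds also do not apply if the sign of $\Mg$ is reversed, since the Coulomb energy then adds to the matter coupling.

The results do not all rest on the same assumptions. The free-fall and clock bounds need only Gauss's law and the Coulomb energies of nuclei. The two laboratory bounds, like the hydrogen bound, treat the chameleon as a classical field on nuclear scales, and we have not computed quantum corrections to that description. Within it, the signal grows with the difference in $Z^2/R^2$ between nearby surfaces. An interferometer that alternates between gold-coated and carbon-coated source masses would isolate the effect, and coatings a few hundred nanometers thick would be enough.

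\appendix

\section{Size of the neglected effects}
\label{app:approx}

This Appendix gives order-of-magnitude estimates for the effects omitted in the main text.

\subsection*{Finite $\Lambda$}

In the core of a nucleus the field is $(\Lambda^5/S)^{1/2}$ and not exactly zero. This is below $10^{-12}~\eV$ in the regions excluded by the laboratory bounds.

On larger scales, let $\phi_0\ge0$ be the solution used in the text and write $\phi=\phi_0+\delta$. Since $V'<0$ and $q$ is nondecreasing, the maximum principle gives $\delta\ge0$. In vacuum
\begin{equation}
 -\nabla^2\delta=\frac{\Lambda^5}{\phi^2}\le\frac{\Lambda^5}{\delta^2},
\end{equation}
so $\delta$ is no larger than the ordinary chameleon profile with the same boundary values. That profile is of order $(\Lambda^5D^2)^{1/3}$ in a gap of width $D$, and the same estimate holds inside a solid with $D\sim\ell$.

For $\Lambda=2.4$~meV this gives $\delta\sim3\times10^{-5}~\eV$ in the Casimir gap, compared with $\Delta\simeq0.05~\eV$. On the scale of the sphere radius $\delta\sim3\times10^{-3}~\eV$. The associated force, of order $4\pi\Delta\,\delta\sim2\times10^{-3}~\eV^2$, is far below $5~\eV^2$.

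For the interferometer, the ordinary profile at a distance $z=7.75$~mm from the ball is $1.11\,(9\Lambda^5z^2/2)^{1/3}$~\cite{Sabulsky}. This is $2\times10^{-7}~\eV$ at $\Lambda=1~\mu\eV$ and $10^{-5}~\eV$ at $10~\mu\eV$. At the bound, the smaller of the two differences in Eq.~\eqref{ai-contrasts} is $1.6\times10^{-4}~\eV$.

\subsection*{Atomic structure and surfaces}

Replacing the neighboring atoms by a continuum in Eq.~\eqref{coarse} introduces a relative error of order $Rn^{1/3}<10^{-4}$. The electron cloud cuts off the nuclear Coulomb field and also shifts $\phi$ at the nucleus. Both effects are of relative order $RZ^{1/3}/a_0\lesssim10^{-3}$.

Equation~\eqref{contrast} uses the full electron charge in gold and none in silicon. The Casimir bound is therefore unchanged if the electrons are themselves partly screened. The finite thickness $t$ of the gold film lowers its field by a fraction of about $2e^{-t/\ell_\mathrm{Au}}\simeq1\%$, which is covered by the rounding in $\Delta$. The surface roughness, about $\pm5$~nm~\cite{Chen}, changes the force by at most a few percent.

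The residual gas in the interferometer is $9.6\times10^{-10}$~mbar of H$_2$~\cite{Sabulsky}. Its screening length $(4\pi nR)^{-1/2}$ exceeds one meter.

\subsection*{Nuclear model}

The electromagnetic self-energy of an individual nucleon could be regarded as part of the matter coupling, which amounts to replacing $Z^2$ by $Z(Z-1)$ in $f$. This lowers the contribution of the Earth's four main elements by 7\%, about the amount we discarded by omitting the other elements.

Real nuclei also have diffuse surfaces, and screening beyond the hard-sphere model has been studied for nucleons in~\cite{Skyrme}. Equation~\eqref{qbound} does not depend on the interior profile: it holds for any spherical nucleus if $R$ is a radius that encloses it. Enlarging every radius by 50\% would weaken the two laboratory bounds by a factor of about two and lower their upper limits in $x$ by a third.

\section{Large field values}
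\label{app:large}

Here we show that Eq.~\eqref{bound-wep} holds for $x\le5\times10^{-4}$ without assuming $\phi\ll\Mg$. We keep the interactions~\eqref{couplings} as written. Theories in which the sourcing saturates can behave differently~\cite{Banerjee}.

Let $\varepsilon=1+\phi/\Mg$, which must be positive for the photon to have positive kinetic energy. A shift of $\phi$ and a rescaling of $A_\mu$ preserve the form of Eq.~\eqref{couplings} and leave $V$ decreasing. We may therefore set $\varepsilon=1$ at the Earth's surface, so that $\alpha$, $M$ and $\Mg$ take their laboratory values. The electric field of a nucleus scales as $1/\varepsilon$. For a spherical Earth, the quantity $W=-r^2\,\dd\varepsilon/\dd r$ then obeys
\begin{equation}
 \frac{\dd W}{\dd r}\ge\frac{r^2\rho}{\Mg^2}\left(\frac{f}{\varepsilon^2}-x\right),\qquad W(0)=0 .
 \label{W}
\end{equation}
Air, water, rock and the core all have $f>9\times10^{-4}$. The bracket therefore exceeds $1.25\times10^{-4}$ wherever $\varepsilon\le1.2$.

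First, $W\ge0$ at any radius where $\varepsilon\le1.2$. Otherwise $\varepsilon$ would decrease toward the center and stay below $1.2$. Then $W$ would also decrease toward the center and could not vanish there.

In particular $W_\oplus\equiv W(R_\oplus)\ge0$. Outside the Earth $W$ is nondecreasing, so $\varepsilon\le1-W_\oplus(1/R_\oplus-1/r)$, and positivity of $\varepsilon$ requires $W_\oplus\le R_\oplus$. Moving inward from the surface, $W\le W_\oplus$ for as long as $\varepsilon\le1.2$, and hence
\begin{equation}
 \varepsilon(r)\le1+W_\oplus\left(\frac1r-\frac1{R_\oplus}\right)\le\frac{R_\oplus}{r}.
 \label{epsbound}
\end{equation}
Thus $\varepsilon\le1.2$ throughout the shell $r\ge R_\oplus/1.2$, which contains more than a fifth of the Earth's mass. Integrating Eq.~\eqref{W} over this shell gives
\begin{equation}
 R_\oplus\ge W_\oplus\ge2.5\times10^{-5}\,\frac{{\cal M}_\oplus}{4\pi\Mg^2}.
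\end{equation}
There is consequently no static solution unless $\Mg>4\times10^{11}~\GeV$.

For such $\Mg$ a satellite changes $\varepsilon$ by less than $10^{-12}$, and so does not shield its test masses. Their differential acceleration is $\Delta f\,W/(r^2\varepsilon^2)\ge\Delta f\,W_\oplus/r^2$. MICROSCOPE then gives $W_\oplus<3\times10^{-21}R_\oplus$. By Eq.~\eqref{epsbound}, $\varepsilon$ exceeds unity by less than $10^{-10}$ everywhere outside the central millimeter of the Earth. Integrating Eq.~\eqref{W} outward from there reproduces Eq.~\eqref{gauss}, and Eq.~\eqref{bound-wep} follows.

\end{document}
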